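\documentclass[prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Fock-space caustics beyond two modes: Critical interaction ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quench of spins with infinite-range interactions generates caustics in Fock space, dressed by Airy and Pearcey fringes. We determine what becomes of them in the full $2^N$-dimensional Hilbert space when the interactions decay as $1/r^{\epsilon}$ on a $d$-dimensional periodic lattice, for all $0\le\epsilon<d$. We prove that near a fold or cusp the distribution of the magnetization tends to the intensity of a wave catastrophe convolved with a Gaussian, whose width we calculate. The fringes are unchanged below a critical exponent and absent above it. The critical exponent is $5d/6$ for generic folds and $3d/4$ for generic cusps. For the cusps generated by a symmetric quench, a parity selection rule raises it to $7d/8$. Beyond these values the Arnold and Berry indices vary continuously with $\epsilon$.
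\end{abstract}

\maketitle

Wherever a family of rays has an envelope, ray theory predicts an infinite intensity. Rainbows and the bright network on the floor of a swimming pool are examples of such caustics. Catastrophe theory shows that in two dimensions only folds and cusps are stable, and wave theory replaces each by a universal diffraction pattern \cite{berry80}. For the fold this is the Airy function. For the cusp it is the Pearcey function \cite{pearcey46}
\begin{equation}
\mathrm{Pe}(C_1,C_2)=\int_{-\infty}^{\infty}e^{i(C_1x+C_2x^2+x^4)}dx .
\end{equation}
The growth of the amplitude at short wavelengths is set by the Arnold index $\beta$, and the shrinking of the fringes by the Berry indices $\sigma_1,\sigma_2$.

Caustics also form in Fock space, where the rays are mean-field trajectories and the wavelength is the inverse particle number $1/N$ \cite{odell12,mumford17}. Mumford, Turner, Sprung and O'Dell \cite{mumford19} found a train of cusps after a quench of the transverse-field Ising model (TFIM). For a kicked version, in the rigid pendulum approximation, they derived a Pearcey function with $(\beta,\sigma_1,\sigma_2)=(1/4,3/4,1/2)$. Their analysis takes the interactions to be independent of distance, which leaves only two modes. Later work on Fock-space caustics has treated three modes \cite{kirkby22}, dynamical phase transitions in fully connected models \cite{link24}, and many modes at the level of classical fields \cite{agarwal23}. External noise is known to soften the fringes \cite{goldberg19}, and for a single particle it convolves the Airy and Pearcey intensities with a Gaussian \cite{riera26}.

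When the interactions decay as $1/r^{\epsilon}$, the collective spin is coupled to $N-1$ spin-wave modes, which can record the ray that was taken. For $\epsilon<d$ mean-field theory still gives macroscopic observables correctly \cite{mori19,defenu24}, and strongly correlated states can be decomposed into mean-field trajectories \cite{carollo26}. Fringes, however, lie below the resolution of mean-field theory. The closest result on robustness that we know concerns a second moment: spin squeezing in the pure Ising model keeps its infinite-range scaling for $\epsilon<2d/3$ \cite{fossfeig16}. In this letter we obtain the whole limiting distribution at a caustic for every $\epsilon<d$, for quenches as well as kicks, and locate the exponent at which interference is lost. Proofs are given in the appended Supplementary Material (SM).

Consider $N=L^d$ spins on a periodic cubic lattice, with
\begin{equation}
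\hat H=\Lambda(t)\sum_{i<j}w_{ij}\hat\sigma_i^z\hat\sigma_j^z-\bm\Omega(t)\cdot\sum_i\hat{\bm\sigma}_i
\label{eq:H}
\end{equation}
and $\hbar=1$. Here $w_{ij}\propto r_{ij}^{-\epsilon}$, where $r_{ij}$ is the Euclidean distance on the torus, and we set $w_{ii}=0$ and $\sum_jw_{ij}=1$. The controls $\Lambda$ and $\bm\Omega$ are arbitrary piecewise constant functions, independent of $N$. Two protocols from Ref.\ \cite{mumford19} serve as examples. In the \emph{quench}, $\Lambda>0$ is constant and $\bm\Omega=\mathbf e_x$. In the \emph{kick}, the interaction acts alone for unit time, after which the field $\bm\Omega=\mathbf e_x$ acts alone for a time $t$.

Our small parameter is $\eta=(\sum_jw_{ij}^2)^{1/2}$, which obeys
\begin{equation}
N\eta^2\asymp\begin{cases}1,&\epsilon<d/2,\\ \ln N,&\epsilon=d/2,\\ N^{2\epsilon/d-1},&d/2<\epsilon<d.\end{cases}
\label{eq:eta}
\end{equation}
The symbol $\asymp$ means that the ratio lies between positive constants. The observable is $\hat M=\sum_i\hat\sigma_i^z=N\hat z$. The initial state has a well defined phase,
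\begin{equation}
|\Psi_0\rangle\propto\sum_z\psi(z)|z\rangle,\qquad\int_{-1}^1|\psi|^2dz=1,
\label{eq:init}
\end{equation}
where $|z\rangle$ are the permutation symmetric Fock states and $\psi\in C^1[-1,1]$ is fixed. This includes the Gaussian of Ref.\ \cite{mumford19}.

\emph{Ray caustics}---The rays are the solutions of
\begin{equation}
\dot{\mathbf n}=\mathbf B\times\mathbf n,\qquad\mathbf B=2(\Lambda n_z\mathbf e_z-\bm\Omega),
\label{eq:ray}
\end{equation}
with $\mathbf n(0)=(\cos s,0,\sin s)$ and $|s|\le\pi/2$. Write $Z(s,t)=n_z(t)$, and denote its derivatives by subscripts. A point $(s_*,t_*)$ is a fold ($k=2$) if $Z_s=0\ne Z_{ss}$. It is a cusp ($k=3$) if $Z_s=Z_{ss}=0$ and $Z_{sss}Z_{st}\ne0$. We always take $|s_*|<\pi/2$, $|Z|<1$, $\psi(\sin s_*)\neq0$, and $t_*$ away from switching times. We also exclude crossings of caustics: any other ray arriving at the same place and time must have $Z_s\ne0$.

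Three numbers characterize the point,
\begin{equation}
\gamma=\frac{\partial_s^kZ}{k!},\qquad\lambda=Z_{st},\qquad b=\frac{\partial n_z(t_*)}{\partial n_y(0)} .
\end{equation}
The flow is a diffeomorphism of the sphere, so $Z_s=0$ and $|Z|<1$ imply $b\ne0$. We call a cusp \emph{symmetric} if $s_*=0$ and $\bm\Omega(t)\parallel\mathbf e_x$. The quench has a symmetric cusp at each of the times
\begin{equation}
t_j=(j-\tfrac12)\pi/\omega,\qquad\omega=2\sqrt{1+\Lambda},
\label{eq:tj}
\end{equation}
with $j=1,2,\dots$, and the kick has one at $\cot2t_*=2\Lambda$.

\emph{Quantum caustics}---Let $|s\rangle$ be the product state with all spins along $\mathbf n(0)$, and let $Z_N(s,t)=\langle s|\hat z(t)|s\rangle$ be the exact quantum expectation value. The function $Z_N$ has a caustic of the same type at a point $(s_N,t_N)$ within $O(\eta^2)$ of $(s_*,t_*)$. For a fold we take $t_N=t_*$.

The vector $\hat M(t)|s\rangle$ can be sorted by the number of spins flipped relative to $|s\rangle$. The part with no flips gives the mean. The part with one flip is uniform, so it merely rotates the collective spin. We define the \emph{residual variance} $V$ as the squared norm of the part with two or more flips, evaluated at $(s_N,t_N)$. It competes with the fringe spacing, which in the variable $M$ is $N^{1/(k+1)}$. Accordingly, choose any
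\begin{equation}
W\asymp N^{1/(k+1)}+\sqrt V,\qquad\delta=(W/N)^{1/k},
\label{eq:W}
\end{equation}
and measure the magnetization in the scaled variable $y=N[z-Z_N(s_N,t)]/W$.

\textbf{Theorem 1.} \emph{Let $0\le\epsilon<d$, and let $N\to\infty$ with $1/(W\delta)\to h$ and $\sqrt V/W\to\nu$. At a cusp let $(t-t_N)/\delta^2\to\tau$, and at a fold set $t=t_*$, $\tau=0$. Then for every bounded interval $Y$}
\begin{equation}
\frac{\mathrm{Prob}(y\in Y)}{\delta}\to\rho_*\int_Y(G_\nu*I_h)(y)\,dy ,
\label{eq:main}
\end{equation}
\emph{where $\rho_*=|\psi(\sin s_*)|^2\cos s_*$, $G_\nu$ is the centered Gaussian of variance $\nu^2$ (a delta function if $\nu=0$), and}
\begin{align}
I_h(y)&=\frac1{4\pi|b|h}\left|\int_{-\infty}^\infty e^{i\Theta(x)/(2bh)}dx\right|^2,\label{eq:Ih}\\
\Theta(x)&=\frac{\gamma x^{k+1}}{k+1}+\frac{\lambda\tau x^2}2-yx.\nonumber
\end{align}
\emph{For $h=0$, $I_0=\sum_{\Theta'(x)=0}1/|\Theta''(x)|$ is the ray density.}

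The proof works in the Heisenberg picture and never approximates the evolved many-body state. On superpositions of the states $|s\rangle$ with $s=s_N+\delta x$, the scaled magnetization acts as
\begin{equation}
\mathcal A=\gamma x^k+\lambda\tau x+2ibh\,\partial_x+\xi .
\label{eq:A}
\end{equation}
The polynomial comes from the mean and the derivative from single flips. Multiple flips combine into an independent Gaussian variable $\xi$ of variance $\nu^2$. Equation (\ref{eq:main}) is the spectral density of $\mathcal A$.

At a cusp with $V\ll N^{1/2}$ we may take $W=N^{1/4}$, so that $h=1$ and $\nu=0$. With $\ell=|8b/\gamma|^{1/4}$ the limit is
\begin{equation}
I_1(y)=\frac{\ell^2}{4\pi|b|}\left|\mathrm{Pe}\!\left(-\frac{4y}{\gamma\ell^3},\frac{2\lambda\tau}{\gamma\ell^2}\right)\right|^2 .
\label{eq:Pe}
\end{equation}
For the kick with $\Lambda\gg1$ the arguments reduce to those found in Ref.\ \cite{mumford19} at $\epsilon=0$.

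\emph{Pairs and triples}---It remains to calculate $V$. For a set $A$ of sites let $T(A)$ be the sum, over all trees with vertex set $A$, of the product of the $w_{ij}$ on the edges. The amplitude for flipping $m=2$ or $3$ nearby spins is, to leading order, $g_mT(A)$. The coefficient $g_m$ is the $z$ component of a vector $\mathbf X_m$, found by integrating linear equations along the ray:
\begin{align}
\dot{\mathbf u}&=\mathbf B\times\mathbf u,\nonumber\\
\dot{\mathbf v}&=\mathbf B\times\mathbf v+2\Lambda u_z\,\mathbf e_z\times\mathbf u,\nonumber\\
\dot{\mathbf X}_2&=\mathcal L\mathbf X_2+4\Lambda u_z\,\mathbf e_z\times\mathbf u,\label{eq:ode}\\
\dot{\mathbf X}_3&=\mathcal L\mathbf X_3+4\Lambda\,\mathbf e_z\times(u_z\mathbf v+v_z\mathbf u).\nonumber
\end{align}
Here $\mathcal L\mathbf X=\mathbf B\times\mathbf X+2\Lambda X_z\mathbf e_z\times\mathbf n$ is the linearization of Eq.\ (\ref{eq:ray}). Initially $\mathbf u=\partial_s\mathbf n-i\mathbf e_y$ and the other vectors vanish.

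\textbf{Theorem 2.} \emph{For all $\epsilon<d$, $V=O(N\eta^2)$. For $d/2<\epsilon<d$, with $g_m$ evaluated at $(s_*,t_*)$,}
\begin{equation}
V=\tfrac12\left[|g_2|^2+o(1)\right]N\eta^2 .
\label{eq:V2}
\end{equation}
\emph{At a symmetric cusp $g_2=0$, and in the same range}
\begin{equation}
V=\left[|g_3|^2+o(1)\right]\sum_{|A|=3}T(A)^2,
\label{eq:V3}
\end{equation}
\emph{where the sum is $\asymp N\eta^4\asymp N^{4\epsilon/d-3}$.}

The symmetric case is governed by an exact selection rule. The parity $\prod_i\hat\sigma_i^x$ commutes with $\hat H$, fixes $|s=0\rangle$ and reverses $\hat M$. Hence $\hat M(t)$ flips only odd numbers of spins in this state, and the noise must come from triples.

\emph{Critical ranges}---Equating $V$ with $N^{2/(k+1)}$ gives the critical exponents $\epsilon_c$ in Table \ref{tab}. The two theorems then yield three regimes.

For $\epsilon<\epsilon_c$ we have $h=1$ and $\nu=0$. The Airy or Pearcey intensity is the exact limit, with full contrast and with coefficients that do not depend on $\epsilon$. The spin waves only displace the pattern.

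For $\epsilon=\epsilon_c$ the choice $W=N^{1/(k+1)}$ gives $h=1$ and a finite $\nu>0$. On a ring, for example, Eq.\ (\ref{eq:V2}) gives $\nu^2=|g_2|^24^{-\epsilon}(1-\epsilon)^2\zeta(2\epsilon)$, where $\zeta$ is the Riemann zeta function. The limiting density is now strictly positive, so the dark points that mark the vortices of the Pearcey function are filled in.

For $\epsilon>\epsilon_c$ the choice $W=\sqrt V$ gives $h=0$ and $\nu=1$. The limit is a blurred ray caustic with no interference. The probability density in $z$ still diverges with $N$, as $\delta^{1-k}\asymp N^{2\beta}$, but the index $\beta$ now depends on $\epsilon$.

\begin{table}[t]
\caption{Critical exponents and Arnold indices. The width in $z$ scales as $N^{-\sigma_1}$ and, at a cusp, the duration as $N^{-\sigma_2}$. In all regimes $\sigma_1=4\beta$ at a fold and $(\sigma_1,\sigma_2)=(3\beta,2\beta)$ at a cusp.}
\label{tab}
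\begin{ruledtabular}
\begin{tabular}{lccc}
Caustic&$\epsilon_c$&$\beta\ (\epsilon\le\epsilon_c)$&$\beta\ (\epsilon_c<\epsilon<d)$\\ \hline
Fold&$5d/6$&$1/6$&$3/8-\epsilon/(4d)$\\
Cusp&$3d/4$&$1/4$&$1/2-\epsilon/(3d)$\\
Symmetric cusp&$7d/8$&$1/4$&$5/6-2\epsilon/(3d)$
\end{tabular}
\end{ruledtabular}
\end{table}

Survival below $\epsilon_c$ holds for every protocol. The other two regimes require $g_2\ne0$, which is what we mean by generic, or $g_3\ne0$ at a symmetric cusp. In the SM we verify that $g_3\neq0$ at the cusp of the kick and at every cusp of the quench, for every $\Lambda>0$. Thus, within $0\le\epsilon<d$, \emph{each cusp in the train of Ref.\ \cite{mumford19} has the Pearcey limit (\ref{eq:Pe}) if and only if $\epsilon<7d/8$}.

We also verify that $g_2\ne0$ on all folds of the kick, and on the folds near each cusp of the quench when $\Lambda\ge2$. Finally, if the spins are rotated about $z$ by a small fixed angle before the kick, the cusp persists but acquires $g_2\ne0$. Its critical exponent drops from $7d/8$ to $3d/4$. Between these values the ray caustic is structurally stable but its fringes are not.

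\emph{Experimental observation}---Trapped ions provide Ising couplings of adjustable range together with counting statistics of $\hat M$ \cite{britton12,bohnet16}. Our assumption that all sites are equivalent calls for a geometry such as a ring. Seeing the fringes requires the entangled state (\ref{eq:init}) and a counting resolution finer than $N^{1/(k+1)}$. The quantity that decides their fate is easier to reach. At the caustic, $V=\mathrm{Var}(\hat M)-Nb_N^2$ for a run that starts in the product state $|s_N\rangle$, where $b_N$ is the linear response of $\langle\hat z\rangle$ to an initial tilt towards $y$.

\emph{Conclusion}---Fock-space wave catastrophes do not require a two-mode field. They are exact scaling limits of the TFIM over a wide range of decay exponents, and are destroyed at a critical exponent that depends on the type of catastrophe and on its symmetry. Our theorems concern fixed times and bins of any fixed fraction of $W$. They do not resolve single Fock states, and hence do not address the nonlocal vortices of Ref.\ \cite{mumford19}. Open boundaries and $\epsilon\ge d$ also remain to be treated.

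\begin{thebibliography}{99}
\bibitem{berry80}M. V. Berry and C. Upstill, Catastrophe optics: Morphologies of caustics and their diffraction patterns. Prog. Opt. \textbf{18}, 257 (1980).
\bibitem{pearcey46}T. Pearcey, Phil. Mag. \textbf{37}, 311 (1946).
\bibitem{odell12}D. H. J. O'Dell, Quantum catastrophes and ergodicity in the dynamics of bosonic Josephson junctions. Phys. Rev. Lett. \textbf{109}, 150406 (2012).
\bibitem{mumford17}J. Mumford, W. Kirkby, and D. H. J. O'Dell, Catastrophes in non-equilibrium many-particle wave functions: universality and critical scaling. J. Phys. B \textbf{50}, 044005 (2017).
\bibitem{mumford19}J. Mumford, E. Turner, D. W. L. Sprung, and D. H. J. O'Dell, Quantum spin dynamics in Fock space following quenches: Caustics and vortices. Phys. Rev. Lett. \textbf{122}, 170402 (2019); arXiv:1610.08031.
\bibitem{kirkby22}W. Kirkby, Y. Yee, K. Shi, and D. H. J. O'Dell, Caustics in quantum many-body dynamics. Phys. Rev. Research \textbf{4}, 013105 (2022).
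\bibitem{link24}V. Link, W. T. Strunz, and D. H. J. O'Dell, Dynamical phase transitions, caustics, and quantum dark bands. arXiv:2407.10529.
\bibitem{agarwal23}A. Agarwal, M. Kulkarni, and D. H. J. O'Dell, Caustics in the sine-Gordon model from quenches in coupled 1D Bose gases. arXiv:2301.08410.
\bibitem{goldberg19}A. Z. Goldberg, A. Al-Qasimi, J. Mumford, and D. H. J. O'Dell, Emergence of singularities from decoherence: Quantum catastrophes. arXiv:1609.05602.
\bibitem{riera26}A. Riera-Campeny, P. Maurer, and O. Romero-Isart, Universal emergence of quantum interference patterns of massive particles. arXiv:2612.24212.
\bibitem{mori19}T. Mori, Prethermalization in the transverse-field Ising chain with long-range interactions. J. Phys. A \textbf{52}, 054001 (2019).
\bibitem{defenu24}N. Defenu, A. Lerose, and S. Pappalardi, Out-of-equilibrium dynamics of quantum many-body systems with long-range interactions. arXiv:2307.04802.
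\bibitem{carollo26}F. Carollo, Don't truncate, decompose: mean-field dynamics of long-range quantum systems from strongly correlated states. arXiv:2607.25434.
\bibitem{fossfeig16}M. Foss-Feig, Z.-X. Gong, A. V. Gorshkov, and C. W. Clark, Entanglement and spin-squeezing without infinite-range interactions. arXiv:1612.07805.
\bibitem{britton12}J. W. Britton \emph{et al.}, Nature \textbf{484}, 489 (2012).
\bibitem{bohnet16}J. G. Bohnet \emph{et al.}, Science \textbf{352}, 1297 (2016).
\bibitem{bru17}J.-B. Bru and W. de Siqueira Pedra, Lieb-Robinson bounds for multi-commutators and applications to response theory. arXiv:1702.08869.
\bibitem{hastings06}M. B. Hastings and T. Koma, Spectral gap and exponential decay of correlations. Commun. Math. Phys. \textbf{265}, 781 (2006).
\bibitem{duerinckx21}M. Duerinckx, On the size of chaos via Glauber calculus in the classical mean-field dynamics. Commun. Math. Phys. \textbf{382}, 613 (2021).
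\bibitem{goderis89}D. Goderis, A. Verbeure, and P. Vets, Non-commutative central limits. Probab. Theory Relat. Fields \textbf{82}, 527 (1989).
\bibitem{reed}M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I} (Academic, New York, 1980), Theorem VIII.33.
\bibitem{stein}E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.\ VIII.
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplementary Material}\end{center}

Let $|0\rangle$ have all spins along $+x$, and put $R_s=e^{is\hat S_y}$ with $\hat{\mathbf S}=\sum_i\hat{\bm\sigma}_i/2$, so that $|s\rangle=R_s|0\rangle$. The operators $a_i=(\hat\sigma^z_i-i\hat\sigma_i^y)/2$ annihilate $|0\rangle$. We write
\[
a_A=\prod_{i\in A}a_i,\qquad J=\sum_ia_i,\qquad\mathcal N=\sum_ia_i^\dagger a_i=\frac N2-\hat S_x,\qquad\|\Phi\|_*^2=\langle\Phi|\mathcal N+1|\Phi\rangle .
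\]
Note that $\partial_sR_s=R_s(J^\dagger-J)/2$. The rotated Heisenberg operators are $\bm\sigma_l=R_s^\dagger\hat{\bm\sigma}_l(t)R_s$ and $M_s=\sum_l\sigma_l^z$, and $\langle\cdot\rangle$ denotes the expectation in $|0\rangle$. Put
\[
\mu=\langle M_s\rangle=NZ_N,\qquad c(A)=\langle a_AM_s\rangle,\qquad c=c(\{i\}).
\]
By translation invariance $c$ does not depend on $i$. By definition $V=\sum_{|A|\ge2}|c(A)|^2$ at $(s_N,t_N)$.

Constants $C$ are uniform in $N$, in the sites, in $s$, and in $t$ on bounded intervals. They may depend on the sizes of the sets and the numbers of derivatives involved, which in every estimate are bounded independently of $N$.

\section{I. Tree bounds}

Bounds on nested commutators in terms of trees are known for summable interactions \cite{bru17}. The version below uses the usual doubling property of power laws \cite{hastings06}. Its use to control correlations parallels Ref.\ \cite{duerinckx21} for classical particles.

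Set $T(\{i\})=1$. Take a tree on $A\cup j$ with $j\notin A\ne\emptyset$, and let $i$ be the closest to $j$ of its neighbors in the tree. Any other neighbor $l$ has $r_{il}\le2r_{jl}$, so $w_{jl}\le2^\epsilon w_{il}$. Contracting the edge $ij$ therefore gives
\begin{equation}
T(A\cup j)\le C\,T(A)\sum_{i\in A}w_{ij}.
\label{s:contract}
\end{equation}
Since $w_{ij}\le\eta$, induction on $|A|$ yields
\begin{equation}
\sum_jT(A\cup j)\le CT(A),\qquad T(A)\le C\eta^{|A|-1},\qquad\sum_{|A|=m}T(A)^2\le CN\eta^{2m-2}.
\label{s:T}
\end{equation}

Let $D_S$ denote a nested commutator with fixed single-site operators of norm at most one, one on each site of $S$. We claim that
\begin{equation}
\|D_S\partial_s^n\bm\sigma_l\|\le C\,T(S\cup l),\qquad\text{and for }S\ne\emptyset\qquad\|D_S\partial_s^nM_s\|\le C\,T(S).
\label{s:LR}
\end{equation}
The first bound holds at $t=0$. The Heisenberg equation is
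\begin{equation}
\dot{\bm\sigma}_l=-2\bm\Omega\times\bm\sigma_l+2\Lambda\,\bar\sigma_l^z\,\mathbf e_z\times\bm\sigma_l,\qquad\bar{\bm\sigma}_l=\sum_jw_{lj}\bm\sigma_j .
\label{s:Heis}
\end{equation}
Apply $D_S\partial_s^n$ and use the Leibniz rule. For disjoint $A,B$ with union $S$,
\[
\sum_jw_{lj}T(A\cup j)\,T(B\cup l)\le\sum_jT(A\cup j\cup l)\,T(B\cup l)\le CT(A\cup l)T(B\cup l)\le CT(S\cup l).
\]
By induction on $|S|+n$, every term in which both factors are differentiated or commuted is at most $CT(S\cup l)$. The other terms are at most $CQT(S\cup l)$, where $Q=\max_l\|D_S\partial_s^n\bm\sigma_l\|/T(S\cup l)$. Gronwall's inequality now bounds $Q$. Summing over $l$ gives the second bound. By Eq.\ (\ref{s:Heis}), both also hold with one time derivative.

Next, $1-|0\rangle\langle0|=\sum_ia_i^\dagger P_ia_i$, where $P_i$ projects onto states with no flips on the sites after $i$ in some ordering. Therefore
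\begin{equation}
|\langle XX'\rangle-\langle X\rangle\langle X'\rangle|\le\sum_i\|[a_i,X^\dagger]\|\,\|[a_i,X']\| .
\label{s:cov}
\end{equation}
By Eq.\ (\ref{s:LR}), $\|[a_i,\bar{\bm\sigma}_l]\|$ is at most $Cw_{il}$ for $i\ne l$, and at most $C\eta^2$ for $i=l$. So the covariances of $\bar{\bm\sigma}_l$ with $\bm\sigma_l$ and with itself are $O(\eta^2)$, as are their $s$ derivatives. Thus $\langle\bm\sigma_l\rangle$, which is independent of $l$, solves Eq.\ (\ref{eq:ray}) up to $O(\eta^2)$. Gronwall's inequality gives
\begin{equation}
\partial_s^n(Z_N-Z)=O(\eta^2),\qquad\partial_t\partial_s^n(Z_N-Z)=O(\eta^2),\qquad\|(\bar{\bm\sigma}_l-\mathbf n)|0\rangle\|=O(\eta).
\label{s:MF}
\end{equation}
A fold is a nondegenerate zero of $s\mapsto Z_s$, and a cusp is a nondegenerate zero of $(s,t)\mapsto(Z_s,Z_{ss})$. Hence $(s_N,t_N)$ exists, is locally unique, and lies within $O(\eta^2)$ of $(s_*,t_*)$. At a symmetric cusp $Z_N$ is odd in $s$, so uniqueness forces $s_N=0$.

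\section{II. Proof of Theorem 2}

In this section $D_S$ is built from the $a_i$, so that $c(S)=\sum_l\langle D_S\sigma_l^z\rangle$. Equation (\ref{s:Heis}) gives
\begin{equation}
\frac d{dt}\langle D_S\bm\sigma_l\rangle=-2\bm\Omega\times\langle D_S\bm\sigma_l\rangle+2\Lambda\sum_{A\sqcup B=S}\sum_jw_{lj}\langle(D_A\sigma_j^z)\,\mathbf e_z\times D_B\bm\sigma_l\rangle .
\label{s:hier}
\end{equation}
We simplify this equation, and also its sum over $l$, with errors $O(\eta^{|S|})$. There are three kinds of terms.

(i) If $A=\emptyset$, Eq.\ (\ref{s:MF}) lets us replace $\bar\sigma_l^z$ by $n_z$, because $\sum_l\|D_S\bm\sigma_l\|\le C\eta^{|S|-1}$. If $B=\emptyset$, the term is $O(\eta^{|S|})$ for each $l$. Its sum over $l$ contains $\bar{\bm\sigma}_j$, which can likewise be replaced by $\mathbf n$. Together with the field term, these replacements produce $\mathbf B\times$ in the equation for one $l$, and $\mathcal L$ in the summed equation.

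(ii) If $A,B\ne\emptyset$, the terms with $j\notin A$ or $l\notin B$ are negligible. Indeed, Eq.\ (\ref{s:contract}) and $\sum_jw_{lj}w_{ji}\le\eta^2$ give $\sum_{j\notin A}w_{lj}T(A\cup j)\le C\eta^{|A|+1}$, while $\sum_lT(B\cup l)\le C\eta^{|B|-1}$. The case $l\notin B$ is symmetric.

(iii) If $j\in A$ and $l\in B$, the expectation factorizes. By Eq.\ (\ref{s:cov}) the error is at most $Cw_{lj}\sum_iT(A\cup i)T(B\cup i)$. This is $O(\eta^{|S|})$, since each $i$ lies outside $A$ or outside $B$.

Solving the simplified equations in order of increasing $|S|$, we find $\langle D_{\{l\}}\bm\sigma_l\rangle=\mathbf u+O(\eta)$ and $\langle D_{\{l,j\}}\bm\sigma_l\rangle=w_{lj}\mathbf v+O(\eta^2)$. In the summed equation for $|S|=2$ or $3$, each tree on $S$ arises once for each choice of an edge and of its orientation. This gives the sources in Eq.\ (\ref{eq:ode}), multiplied by $T(S)$. For $|S|=1$ there is no source, and the initial value is $\mathbf u(0)=\partial_s\mathbf n-i\mathbf e_y$. Therefore, uniformly in $s$ and $t$,
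\begin{equation}
c=Z_s-i\frac{\partial n_z(t)}{\partial n_y(0)}+O(\eta),\qquad c(A)=g_mT(A)+O(\eta^m)\quad\text{for }|A|=m=2,3.
\label{s:amp}
\end{equation}

Now let $\epsilon>d/2$, so that $w_{ij}\asymp\eta\,r_{ij}^{-\epsilon}$ with $r^{-\epsilon}$ square summable. In $\sum_{|A|=m}|c(A)-g_mT(A)|^2$, the sets of diameter at most $\varrho$ contribute $O(N\varrho^{d(m-1)}\eta^{2m})$. For the other sets we use $|c(A)|\le CT(A)$. Each of their trees has an edge longer than $\varrho/2$, so they contribute $O(N\eta^{2m-2}\varrho^{d-2\epsilon})$. Sending $N\to\infty$ and then $\varrho\to\infty$ shows that the sum is $o(N\eta^{2m-2})$.

Also $\sum_{|A|=m}T(A)^2\asymp N\eta^{2m-2}$, the lower bound coming from sets of adjacent sites. More precisely, this sum is asymptotic to a positive constant times $N^{1-(2m-2)(1-\epsilon/d)}$. This is because the lattice sums converge and $N^{\epsilon/d-1}\sum_{j\neq i}r_{ij}^{-\epsilon}$ tends to a finite integral. In particular, $\nu$ exists at $\epsilon=\epsilon_c$.

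Finally, for every $\epsilon<d$,
\begin{equation}
\sum_{|A|\ge m}|c(A)|^2\le\sum_{|S|=m}\|a_SM_s|0\rangle\|^2\le\sum_{|S|=m}\|D_SM_s\|^2\le CN\eta^{2m-2}.
\label{s:tail}
\end{equation}
Taking $m=2$ gives $V=O(N\eta^2)$, and taking $m=3$ gives Eq.\ (\ref{eq:V2}). At a symmetric cusp $s_N=0$, so parity makes $c(A)=0$ for even $|A|$. Taking $m=4$ then gives Eq.\ (\ref{eq:V3}). \hfill$\square$

\section{III. The magnetization near a product state}

We write $X=O(E)$ for an operator if $\|X\Phi\|_*\le C_pE\|\Phi\|$ for each fixed $p$ and all $\Phi$ with at most $p$ flips. Fix $m_0\ge2$ such that $N\eta^{2m_0}$ is bounded, which is possible because $\epsilon<d$. Define $K_s^\dagger=\sum_{2\le|A|\le m_0}c(A)a_A^\dagger$. We will show that
\begin{equation}
M_s=\mu+c\,(J^\dagger-J)+2(\mathrm{Re}\,c)J+K_s+K_s^\dagger+O(1).
\label{s:normal}
\end{equation}

Every operator has a unique expansion in the monomials $a_A^\dagger a_B$. Call a monomial \emph{pure} if exactly one of $A,B$ is empty, and \emph{mixed} if neither is. Between sectors with bounded numbers of flips we have two estimates.

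(a) A sum of pure monomials has norm at most $C$ times the $\ell^2$ norm of its coefficients. This follows from the Cauchy--Schwarz inequality, since a configuration has a bounded number of subsets.

(b) A sum of mixed monomials with coefficients at most $CT(A\cup B)$ has bounded norm. In a nonzero matrix element, $A\cup B$ contains a flipped site of the initial configuration and one of the final configuration. All row and column sums are therefore bounded by Eq.\ (\ref{s:T}), and the Schur test applies.

The coefficient of $a_A^\dagger a_B$ in $M_s$ is at most $CT(A\cup B)$. To see this, note that it is extracted by a product of single-site functionals. Outside $A\cup B$ these are expectation values. On $A\cup B$ they vanish on the identity, so there we may first apply the map $X\mapsto\frac14\sum_\alpha\hat\sigma_i^\alpha[\hat\sigma_i^\alpha,X]$, which subtracts the normalized partial trace. Equation (\ref{s:LR}) then gives the bound.

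It follows that the mixed terms, and the pure terms of order above $m_0$, have bounded norm as maps from at most $p$ flips to fewer than $q=p+m_0+1$ flips. Let $P$ project onto $q$ or more flips. Since $P(\mathcal N+1)\le(q+1)\sum_{|S|=q}a_S^\dagger a_S$, we have
\[
\|PM_s\Phi\|_*^2\le C\sum_{|S|=q}\Big\|\sum_{A\sqcup B=S}(D_AM_s)\,a_B\Phi\Big\|^2\le CN\eta^{2m_0}\|\Phi\|^2 .
\]
The last step uses $a_B\Phi=0$ for $|B|>p$, so that only $|A|>m_0$ contributes, and $\sum_B\|a_B\Phi\|^2\le2^p\|\Phi\|^2$. This proves Eq.\ (\ref{s:normal}).

Let $K$ be the value of $K_s$ at $(s_N,t_N)$. By (a) and Eq.\ (\ref{s:LR}),
\begin{equation}
K=O(W),\qquad K_s-K=O\big(\sqrt N\eta\,[\,|s-s_N|+|t-t_N|\,]\big),
\label{s:lip}
\end{equation}
and likewise for the adjoints. Since $k\le3$ and $V=O(N)$, Eq.\ (\ref{eq:W}) implies
\begin{equation}
N^{1/4}\le CW,\qquad W\le C\sqrt N,\qquad N^{-1/3}\le C\delta\to0,\qquad\delta\sqrt N\le CW .
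\label{s:scales}
\end{equation}

As in noncommutative central limit theorems \cite{goderis89}, $K$ becomes a bosonic mode. It is moreover independent of the collective mode $J$:
\begin{equation}
[K,K^\dagger]=V+O(\eta\sqrt N),\qquad[J,K^\dagger]=O(\sqrt N).
\label{s:ccr}
\end{equation}
To prove this, note that $[a_B,a_A^\dagger]$ vanishes unless $A\cap B\ne\emptyset$, in which case it equals
\[
a_{A\setminus B}^\dagger\Big[\prod_{i\in A\cap B}(1-a_i^\dagger a_i)-\prod_{i\in A\cap B}a_i^\dagger a_i\Big]a_{B\setminus A}.
\]
For such sets $T(A)T(B)\le CT(A\cup B)$. Expand the bracket, and use Eq.\ (\ref{s:T}) to sum over the sites that drop out. Each nonconstant monomial then has a coefficient at most $C$ times the $T$ of its support. Estimates (a) and (b) give the second relation. In the first, the constant term is $V+O(1)$ by Eq.\ (\ref{s:tail}). Pure terms arise only when one of $A,B$ contains the other, and the smaller set, having at least two sites, supplies an extra factor $\eta$. Since $\eta\sqrt N\ge1$, the first relation follows.

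Define $\Phi_p=(K^\dagger/W)^p|0\rangle$. Equations (\ref{s:lip})--(\ref{s:ccr}) give
\begin{equation}
\frac{K+K^\dagger}W\Phi_p=\Phi_{p+1}+p\nu^2\Phi_{p-1}+o(1),\qquad\langle\Phi_p|\Phi_q\rangle\to p!\,\nu^{2p}\delta_{pq},\qquad\|J\Phi_p\|\le\frac{C\sqrt N}W.
\label{s:herm}
\end{equation}
The first two relations are those obeyed by the monic Hermite polynomials $H_p(\xi)$ in $L^2(G_\nu)$, with $(K+K^\dagger)/W$ acting as $\xi$. If $\nu=0$ this space is one dimensional and we use only $p=0$.

\section{IV. Superpositions of rays}

For a vector-valued function $F$ supported in $[-\pi/2,\pi/2]$, put $\mathcal E[F]=(N/8\pi)^{1/4}\int R_sF(s)\,ds$. For a scalar function $g$ we abbreviate $\mathcal E[g|0\rangle]$ to $\mathcal E[g]$. We need the bound
\begin{equation}
\|\mathcal E[F]\|^2\le C\int\|F(s)\|_*^2\,ds .
\label{s:E}
\end{equation}
Let $\Pi_m$ project onto $\hat S_y=m$, and let $\rho_m=\|\Pi_m\Phi\|$ for any vector $\Phi$. The operator $\hat S_x$ connects only adjacent values of $m$, through blocks of norm at most $(N+1)/4$. Hence
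\[
\langle\Phi|\mathcal N+\tfrac12|\Phi\rangle\ge\frac{N+1}4\sum_m(\rho_{m+1}-\rho_m)^2 .
\]
Together with $2\rho_m^2\le\sum_n|\rho_{n+1}^2-\rho_n^2|$ and the Cauchy--Schwarz inequality, this gives $\rho_m^2\le2N^{-1/2}\|\Phi\|_*^2$. Apply this to $\Phi=\int e^{ims}F(s)ds$ and sum over $m$. Parseval's identity then yields Eq.\ (\ref{s:E}).

To represent the initial state, let $f(s)=\psi(\sin s)\sqrt{\cos s}$. Let $f_N$ be $f$ multiplied by a smooth function of $N^{1/4}\cos s$ that vanishes below 1 and equals one above 2. Then $|f_N|\le C$, $|f_N'|\le CN^{1/8}$, and
\begin{equation}
\|\Psi_0-\mathcal E[f_N]\|^2=O(N^{-1/2}).
\label{s:init}
\end{equation}
Indeed, for $z=\sin s'$ the binomial formula gives $\langle z|s\rangle=\langle z|s'\rangle e^{-N\Delta/2}$. Here $\Delta$ is the relative entropy of the probabilities $(1\pm\sin s')/2$ with respect to $(1\pm\sin s)/2$. Jensen's inequality gives $\Delta\ge-2\ln\cos[(s-s')/2]\ge(s-s')^2/4$. Taylor's and Stirling's formulas give
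\[
\Delta=\frac{(s-s')^2}2\Big[1+O\Big(\frac{|s-s'|}{\cos s'}\Big)\Big],\qquad\langle z|s'\rangle=\Big(\frac2{\pi N\cos^2s'}\Big)^{1/4}\Big[1+O\Big(\frac1{N\cos^2s'}\Big)\Big],
\]
the first for $|s-s'|\le\frac12\cos s'$. For $\cos s'\ge3N^{-1/4}$, Gaussian integration therefore gives $\langle z|\mathcal E[f_N]\rangle=\sqrt{2/N}\,[\psi(z)+O(N^{-1/4})]$. For the remaining $O(\sqrt N)$ values of $z$ the amplitude is $O(N^{-1/2})$. This follows from the same formulas if $\cos s'\ge N^{-1/4}/2$, and from the lower bound on $\Delta$ otherwise. Summing the squared errors proves Eq.\ (\ref{s:init}).

\section{V. Proof of Theorem 1}

Put $\mu_N=\mu(s_N,t)$, $\hat y=[\hat M(t)-\mu_N]/W$ and $x=(s-s_N)/\delta$.

\emph{Rays near the caustic}---Let $\mathcal D\subset L^2(\mathbb R)\otimes L^2(G_\nu)$ be the span of the functions $\chi(x)H_p(\xi)$, with $\chi$ smooth and compactly supported. Map $\mathcal D$ linearly into the spin space by $E_N(\chi H_p)=\delta^{-1/2}\mathcal E[\chi(x)\Phi_p]$. We claim that for $\Xi,\Xi'\in\mathcal D$
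\begin{equation}
\langle E_N\Xi|E_N\Xi'\rangle\to\langle\Xi|\Xi'\rangle,\qquad\|\hat yE_N\Xi-E_N\mathcal A\Xi\|\to0,
\label{s:inter}
\end{equation}
where $\mathcal A$ is given by Eq.\ (\ref{eq:A}).

For the first relation we use the identity $R_\theta=e^{J^\dagger\tan(\theta/2)}[\cos(\theta/2)]^{N-2\mathcal N}e^{-J\tan(\theta/2)}$, which can be checked on one site. The exponential series terminate on $\Phi_p$ and $\Phi_q$, and $J=O(\sqrt N)$. For $|\theta|\le C\delta$, Eq.\ (\ref{s:herm}) thus gives
\[
\langle\Phi_p|R_\theta|\Phi_q\rangle=\cos^N(\theta/2)\big[p!\,\nu^{2p}\delta_{pq}+o(1)(1+\sqrt N|\theta|)^C\big].
\]
The function $(N/8\pi)^{1/2}\cos^N(\theta/2)$ has Gaussian tails, integral tending to one, and width $N^{-1/2}\ll\delta$. This proves the first relation.

For the second we use $\hat M(t)R_s=R_sM_s$ and insert Eq.\ (\ref{s:normal}). Errors that are uniformly $o(1)$ on the support of $\chi$ can be discarded by Eq.\ (\ref{s:E}). The terms are as follows.
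\begin{itemize}
\item Taylor's theorem and Eq.\ (\ref{s:MF}) give $(\mu-\mu_N)/W\to\gamma x^k+\lambda\tau x$.
\item After integration by parts, $c(J^\dagger-J)/W$ replaces $\chi$ by $-2\partial_s(c\chi)/W$. Here $\partial_sc$ is bounded by Eq.\ (\ref{s:LR}) and $c\to-ib$ by Eq.\ (\ref{s:amp}), so the limit is $2ibh\,\partial_x\chi$.
\item The term $2(\mathrm{Re}\,c)J\Phi_p/W$ has norm $o(\sqrt N/W^2)=o(1)$.
\item By Eqs.\ (\ref{s:lip}) and (\ref{s:scales}), $(K_s-K)/W=O(\eta)$. Hence $(K_s+K_s^\dagger)/W$ acts as $\xi$ by Eq.\ (\ref{s:herm}).
\end{itemize}
The remainder is $O(1/W)$, and Eq.\ (\ref{s:inter}) is proved.

The operator $\mathcal A$ is essentially self-adjoint on $\mathcal D$. For $h=0$ its $x$ part is a real polynomial, and for $h>0$ a smooth phase factor transforms that part into $2ibh\partial_x$. Polynomials are a core for $\xi$, and a sum of operators on different tensor factors is essentially self-adjoint on the product of their cores \cite{reed}.

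So, given $\Xi\in\mathcal D$ and nonreal $\zeta$, we can choose $\Xi'\in\mathcal D$ with $(\mathcal A-\zeta)\Xi'$ arbitrarily close to $\Xi$. By Eq.\ (\ref{s:inter}),
\[
\limsup_{N\to\infty}\|(\hat y-\zeta)^{-1}E_N\Xi-E_N\Xi'\|\le\|\Xi-(\mathcal A-\zeta)\Xi'\|/|\mathrm{Im}\,\zeta| .
\]
It follows that $\langle E_N\Xi|(\hat y-\zeta)^{-1}|E_N\Xi\rangle\to\langle\Xi|(\mathcal A-\zeta)^{-1}|\Xi\rangle$. Thus the distribution of $\hat y$ in $E_N\Xi$ converges weakly to that of $\mathcal A$ in $\Xi$.

Now fix a smooth $\chi$ with $0\le\chi\le1$, equal to one on $[-1,1]$ and supported in $[-2,2]$, and take $\Xi_r=\chi(x/r)H_0$. For $h>0$ the generalized eigenfunctions of the $x$ part of $\mathcal A$ are $(4\pi|b|h)^{-1/2}e^{i\Theta/(2bh)}$. The limiting distribution therefore has the density $G_\nu*I_{h,r}$, where $I_{h,r}$ is Eq.\ (\ref{eq:Ih}) with $\chi(x/r)$ inserted in the integral. Integration by parts shows that $I_{h,r}\to I_h$ pointwise as $r\to\infty$. Since $\Theta^{(k+1)}$ is a nonzero constant and $\chi(x/r)$ has fixed total variation, van der Corput's lemma \cite{stein} bounds $I_{h,r}$ uniformly in $y$ and $r$. For $h=0$, $I_{0,r}$ is the ray sum with weights $\chi(x/r)^2$. It is dominated by $I_0$, which is locally integrable and bounded at infinity. In both cases, if $\Pi$ projects onto $\hat y\in Y$, dominated convergence gives
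\begin{equation}
\lim_{r\to\infty}\lim_{N\to\infty}\|\Pi E_N\Xi_r\|^2=\int_Y(G_\nu*I_h)\,dy .
\label{s:near}
\end{equation}

\emph{The remaining rays}---Let $g$ be a compactly supported $C^1$ function. Apply $\hat M(t)-\mu_N$ to $\mathcal E[g]$, use Eq.\ (\ref{s:normal}) with $J|0\rangle=K_s|0\rangle=0$, and integrate by parts as above. Since $\|\Pi[\hat M(t)-\mu_N]\|\le CW$, Eqs.\ (\ref{s:lip}) and (\ref{s:E}) give
\begin{equation}
\|\Pi\,\mathcal E[(\mu-\mu_N)g]\|^2\le C\int\Big\{\big[W^2+N\eta^2(s-s_N)^2\big]|g|^2+|g'|^2\Big\}ds .
\label{s:far}
\end{equation}
For a small fixed $s_0$, write $f_N=f_0+f_1+f_2$, where $f_0=f\chi(x/r)$ and $f_0+f_1=f\chi[(s-s_N)/s_0]$.

On the support of $f_1$ we have $r\delta\le|s-s_N|\le2s_0$. For large $r$, Taylor's theorem gives $|\mu-\mu_N|\asymp N|s-s_N|^k$ and $|\partial_s\mu|\le CN|s-s_N|^{k-1}$ there. So $g=f_1/(\mu-\mu_N)$ obeys $|g|\le C/(W|x|^k)$ and $|g'|\le C/(W\delta|x|^{k+1})$, with $C$ independent of $r$. Equation (\ref{s:far}) yields
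\[
\|\Pi\,\mathcal E[f_1]\|^2\le C\delta\Big[r^{1-2k}+\frac{N\eta^2\delta^2}{W^2}r^{3-2k}+\frac{r^{-1-2k}}{(W\delta)^2}\Big]\le\frac{C\delta}r .
\]

On the support of $f_2$, the absence of crossing caustics and Eq.\ (\ref{s:MF}) give $|\mu-\mu_N|+|\partial_s\mu|\ge N/C$. Since $|\partial_s^2\mu|\le CN$, it follows that
\[
\int_{\mathrm{supp}f_2}[(\mu-\mu_N)^2+N]^{-n}ds\le CN^{-n-1/2},\qquad n=1,2 .
\]
Choose $g=f_2/(\mu-\mu_N+i\sqrt N)$. Then $\int|g|^2\le CN^{-3/2}$ and $\int|g'|^2\le CN^{-1/2}$. Applying Eqs.\ (\ref{s:far}) and (\ref{s:E}) to the two terms of $f_2=(\mu-\mu_N)g+i\sqrt Ng$ gives $\|\Pi\,\mathcal E[f_2]\|^2=O(N^{-1/2})$.

This contribution and the error (\ref{s:init}) are both $o(\delta)$, by Eq.\ (\ref{s:scales}). Continuity of $f$ gives $\delta^{-1/2}\mathcal E[f_0]=f(s_*)E_N\Xi_r+o(1)$. Altogether,
\[
\delta^{-1/2}\|\Pi\Psi_0\|=|f(s_*)|\,\|\Pi E_N\Xi_r\|+O(r^{-1/2})+o(1).
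\]
Since $|f(s_*)|^2=\rho_*$, Eq.\ (\ref{s:near}) completes the proof. \hfill$\square$

\section{VI. The quench and the kick}

\emph{Cusps of the quench}---Conservation of $\Lambda n_z^2/2-n_x$ reduces Eq.\ (\ref{eq:ray}) to $\ddot Z=(2\Lambda^2\sin^2s-\varpi^2)Z-2\Lambda^2Z^3$, with $\varpi^2=4(1+\Lambda\cos s)$. The solution is
\[
Z=\sin s\;\mathrm{cn}(\varpi t,\kappa),\qquad\kappa=\Lambda|\sin s|/\varpi .
\]
Rays with $\kappa\ge1$ never reach $z=0$. The others with $s\neq0$ cross it, with nonzero speed, at odd multiples of $\mathsf K(\kappa)/\varpi$, where $\mathsf K$ is the complete elliptic integral. This time has a positive derivative for $0<s\le\pi/2$, because $\kappa$ increases and $\varpi$ decreases. Hence all these crossings have $Z_s\ne0$, as Theorem 1 requires.

For small $s$,
\[
\frac{\mathsf K(\kappa)}\varpi=\frac\pi{2\omega}\Big[1+\frac{\Lambda(\Lambda+4)}{16(1+\Lambda)}s^2+O(s^4)\Big].
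\]
So each $t_j$ in Eq.\ (\ref{eq:tj}) is a cusp. With $\varsigma=\sin\omega t_j=\pm1$, its coefficients are
\[
\gamma=\varsigma\,\omega t_j\frac{\Lambda(\Lambda+4)}{16(1+\Lambda)},\qquad\lambda=-\varsigma\omega,\qquad b=-\frac{2\varsigma}\omega .
\]

On the ray $s=0$, Eq.\ (\ref{eq:ode}) gives $\mathbf u=e^{2it}(0,-i,1)$, $\mathbf X_2=2\mathbf v=\Lambda(e^{4it}-1)\mathbf e_x$, and
\[
\ddot g_3+\omega^2g_3=-4\Lambda^2(e^{6it}-e^{2it}),\qquad g_3(0)=\dot g_3(0)=0 .
\]
For $\Lambda\ne8$, and with $\vartheta=2t_j$, the solution at the cusp is
\begin{equation}
g_3=\Lambda^2\left[\frac{e^{i\vartheta}-2i\varsigma/\omega}\Lambda-\frac{e^{3i\vartheta}-6i\varsigma/\omega}{\Lambda-8}\right].
\end{equation}
If this vanished we would have $\Lambda e^{3i\vartheta}-(\Lambda-8)e^{i\vartheta}=4i\varsigma(\Lambda+4)/\omega$. The real part of this equation forces $\sin^2\vartheta=1$ or $2/\Lambda$. Its squared modulus is
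\[
64+4\Lambda(\Lambda-8)\sin^2\vartheta=\frac{4(\Lambda+4)^2}{1+\Lambda},
\]
which forces $\sin^2\vartheta=1/(1+\Lambda)$. These conditions are incompatible for $\Lambda>0$. In the resonant case $\Lambda=8$ we have $\mathrm{Im}\,g_3=8(\sin\vartheta-7\varsigma/9)$. This is nonzero because $\vartheta$ is then an odd multiple of $\pi/6$. Thus $g_3\ne0$ at every cusp, for all $\Lambda>0$.

\emph{Folds of the quench}---To first order in $s$ we have $n_z=s\cos\omega t$ and $n_y=\frac12s\omega\sin\omega t$, and $u_x$ follows from $\mathbf u\cdot\mathbf n=0$. The function $g=\partial_sg_2|_{s=0}$ then obeys
\[
\ddot g+\omega^2g=-4\Lambda^2(e^{4it}-1)\cos\omega t+8\Lambda e^{4it}\Big(\cos\omega t-\frac{i\omega}2\sin\omega t\Big),
\]
with vanishing initial data. Integration gives
\[
g(t_j)=\frac{2\varsigma}\omega\Big\{\Lambda^2t_j-\frac i4\big[\Lambda^2-\Lambda+4+(1+\Lambda)(4-\Lambda)e^{4it_j}\big]\Big\}.
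\]
For $\Lambda\ge2$ we have $|(1+\Lambda)(4-\Lambda)|\le\Lambda^2-\Lambda+4$, so the oscillating term is too small to cancel the other two. Along the folds that leave the cusp, $t=t_j+O(s^2)$. Hence $g_2=s\,g(t_j)+O(s^2)\ne0$ for small $s\ne0$.

\emph{The kick}---Include an initial rotation by $\phi_0$ about $z$, and put $\phi=\phi_0+2\Lambda\sin s$. During the kick $n_z$ and $u_z$ are constant, and at its end $\mathbf X_2=4\Lambda u_z\mathbf e_z\times\mathbf u$. The subsequent rotation about $x$ gives
\begin{equation}
Z=\sin s\cos2t-\cos s\sin\phi\sin2t,\qquad g_2=4\Lambda\sin2t\cos s\,(\sin s\cos\phi-i\sin\phi).
\end{equation}
Caustics require $\sin2t\ne0$. So $g_2\ne0$ at every fold and cusp, except when $s=0$ and $\sin\phi_0=0$. This exception is never a fold, because $Z$ is then odd in $s$.

For $\phi_0=0$ and $\cot2t_*=2\Lambda$, the only ray reaching $z=0$ is $s=0$. At the end of the kick it has $\mathbf X_3=4i\Lambda^2\mathbf e_y$, and at $t_*$
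\[
\gamma=\Lambda\Big(1+\frac{4\Lambda^2}3\Big)\sin2t_*,\qquad\lambda=-\frac2{\sin2t_*},\qquad b=-\sin2t_*,\qquad g_3=-4i\Lambda^2\sin2t_*\ne0 .
\]
By the implicit function theorem this cusp persists for small $\phi_0\ne0$, and by continuity no other ray reaches it. It then has $g_2\ne0$, so its critical exponent is $3d/4$.

\end{document}
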